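\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OK}{\mathcal O_K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\alb}{\overline\alpha}
\newcommand{\btb}{\overline\beta}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Rational components of the N\'eron model\\ of a Jacobian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X$ be a proper flat regular curve over a discrete valuation ring $\OK$, with field of fractions $K$ and residue field $k$. Let $A$ be the N\'eron model of the Jacobian of $X_K$, and $\phi_A$ its group of components. Raynaud described the geometric points of $\phi_A$ by means of the intersection matrix of the special fibre of $X$. When the absolute Galois group of $k$ has a topological generator $\sigma$, for instance when $k$ is finite, Bosch and Liu determined the rational points through an exact sequence
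$$0\to \Ker\beta/\Img\alpha\to\phi_A(k)\to qd\Z/d'\Z\to 0,\qquad q\in\{1,2\};$$
see \cite{BL}, Theorem 1.11. (We follow the text and numbering of the arXiv version; in the journal this is Theorem 1.17.) The aim of this note is a short proof of their theorem.

The original proof takes Galois cohomology of Raynaud's sequence and computes two groups $H^1$. It then evaluates the map between them, using an explicit section of $\sigma-1$ and a symmetrized multiple sum. Dokchitser \cite{D} has recently treated all perfect residue fields, through a cocycle formula for the same map. Our proof uses no cohomology. The right-hand arrow is written down directly, and $q$ is found by expanding the equality $(\sigma U)^2=U^2$ for one vertical divisor $U$ with rational coefficients.

\smallskip
Section \ref{s1} contains the proof. Its only inputs are Raynaud's theorem and basic intersection theory. It gives the statement of Bosch and Liu for all perfect $k$, and for all imperfect $k$ of odd characteristic. For imperfect $k$ of characteristic $2$ it gives the same exact sequence, but the rule for $q$ has to be corrected. In Section \ref{s2} we show by an example that the uncorrected rule is false in that case.

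\smallskip
In all that follows, $k^s$ is a separable closure of $k$. The group $G=\Gal(k^s/k)$ is assumed to be procyclic, and $\sigma$ is a topological generator.

\section{Rational components of Jacobians}\label{s1}

Assume that $X_K$ is geometrically irreducible, and let $g=1-\chi(\mathcal O_{X_K})$ be its genus. For each irreducible component $\Gamma_i$, $i\in I$, of $X_k$, write $d_i$ for its multiplicity in $X_k$, $e_i$ for its geometric multiplicity, and $r_i$ for the number of its components over $k^s$. Label these components $\Gamma_{i,j}=\sigma^j\Gamma_{i,0}$, $j\in\Z/r_i\Z$. Put
$$d=\gcd_i(d_i),\qquad d'=\gcd_i(r_id_i),\qquad d''=\gcd_i(r_id_ie_i).$$

Let $\overline X$ be the base change of $X$ to a strict henselization $\OK^{sh}$. It is regular and connected, so its special fibre $F=\sum_{i,j}d_i\Gamma_{i,j}$ is connected. Let $L$ be the free abelian group on the $\Gamma_{i,j}$, and $L_\Q=L\otimes\Q$. Intersection numbers are degrees over $k^s$, and they are preserved by $\sigma$. We recall three standard facts (\cite{Liu}, \S 9.1 for (a) and (c); \cite{BLR}, \S 9.1 for (b)).

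\begin{itemize}
\item[(a)] The intersection form on $L_\Q$ is symmetric, with radical $\Q F$.
\item[(b)] The degree of a line bundle on $\Gamma_{i,j}$ is divisible by $e_i$. The integer $e_i$ is $1$ if $k$ is perfect, and a power of the characteristic of $k$ otherwise.
\item[(c)] The relative dualizing sheaf $\omega$ satisfies $\omega\cdot F=2g-2$, and $W^2\equiv\omega\cdot W \pmod 2$ for all $W\in L$ (adjunction).
\end{itemize}

Define linear maps $\alb:L\to L$ and $\btb:L\to\Z$ by
$$\alb(W)=\sum_{i,j}e_i^{-1}(W\cdot\Gamma_{i,j})\,\Gamma_{i,j},\qquad \btb(\Gamma_{i,j})=d_ie_i .$$
They commute with $\sigma$, and we use the same letters for their extensions to $L_\Q$. We have $\btb\alb(W)=W\cdot F=0$. By (a) and a count of dimensions, $\alb$ maps $L_\Q$ onto the hyperplane $\btb=0$, with kernel $\Q F$. The symbols $\Ker\btb$ and $\Img\alb$ always refer to the maps on $L$.

Identify $\Gamma_i$ with $\sum_j\Gamma_{i,j}$, so that $\Z^I$ is the group of invariants of $L$. Let $\alpha$ and $\beta$ be the restrictions of $\alb$ and $\btb$ to $\Z^I$. For invariant $W$, the number $W\cdot\Gamma_{i,j}$ is independent of $j$, so
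$$\alpha(W)=\sum_i r_i^{-1}e_i^{-1}(W\cdot\Gamma_i)\,\Gamma_i,\qquad\beta(\Gamma_i)=r_id_ie_i .$$
As degrees are unchanged by extension of the ground field, these are the maps of \cite{BL}. Note that $\Img\beta=d''\Z$.

\begin{thm}[Raynaud; \cite{BLR}, 9.5.9 and 9.6.1]\label{ray}
Suppose that $k$ is perfect or that $X$ has an \'etale quasi-section. Then there is an isomorphism
$$\phi_A(k^s)\simeq\Ker\btb/\Img\alb$$
with the following description. Every point of $\phi_A(k^s)$ is the specialization of a line bundle $\mathcal L$ on $\overline X$ of degree $0$ on the generic fibre, and it corresponds to the class of $\sum_{i,j}e_i^{-1}\deg(\mathcal L|_{\Gamma_{i,j}})\,\Gamma_{i,j}$.
\end{thm}

This isomorphism commutes with $\sigma$. Indeed, $\sigma$ lifts to an $\OK$-automorphism of $\OK^{sh}$, which transports $\mathcal L$ together with its specialization and its partial degrees. Hence $\phi_A(k)$ is the group of fixed points of $\sigma$ on $\Ker\btb/\Img\alb$.

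As in \cite{BL}, we consider the divisor
$$V=\sum_i\frac{r_id_i}{d'}\,\Gamma_{i,0}\in L .$$
By (b), the integer $d'V^2=\sum_i r_id_i\,(V\cdot\Gamma_{i,0})$ is a multiple of $d''$.

\begin{thm}\label{main}
Let $X$ be a proper flat regular curve over $\OK$ with geometrically irreducible generic fibre. Suppose that $G$ is procyclic, and that $k$ is perfect or $X$ has an \'etale quasi-section. Then there is an exact sequence
$$0\to\Ker\beta/\Img\alpha\to\phi_A(k)\to qd\Z/d'\Z\to0,$$
where $q\in\{1,2\}$ is determined as follows.
\begin{itemize}
\item[\rm(i)] In all cases, $q=1$ if and only if the integer $d'V^2/d''$ is even.
\item[\rm(ii)] If $d''/d'$ is odd, in particular if $k$ is perfect or of characteristic $\ne2$, then $q=1$ if and only if $d'$ divides $g-1$.
\end{itemize}
\end{thm}

\begin{rem}
The rule in (ii) is that of Bosch and Liu. They explain ``procyclic'' by saying that all finite extensions of $k$ are cyclic. Taken literally, this makes $k$ perfect, and then (ii) is their entire theorem. Their alternative hypothesis on quasi-sections indicates that imperfect fields are also intended, so we allow them.
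\end{rem}

We turn to the proof. Put $D=\sigma-1$, and call the numbers $\sum_j c_{i,j}$, $i\in I$, the \emph{orbit sums} of $\sum_{i,j} c_{i,j}\Gamma_{i,j}$. The image of $D$ is spanned by the differences $\Gamma_{i,j+1}-\Gamma_{i,j}$. So, both on $L$ and on $L_\Q$, it consists of the divisors whose orbit sums vanish. The divisors $V$ and $F/d'$ have the same orbit sums, namely the integers $r_id_i/d'$, whose gcd is $1$.

\begin{lem}\label{key}
There exists $x_0\in L$ with $Dx_0=\alb(V)$ and $\btb(x_0)=d'V^2/2$.
\end{lem}

\begin{proof}
Choose $U\in L_\Q$ with $DU=V-F/d'$. Since $\sigma$ is an isometry and $F$ lies in the radical,
\begin{equation}\label{iso}
U^2=(\sigma U)^2=(U+V)^2,\qquad\text{so}\qquad U\cdot V=-V^2/2 .
\end{equation}
Put
$$x_0=\alb(U)-\sum_i e_i^{-1}(U\cdot\Gamma_{i,0})\,\Gamma_i .$$
The subtracted divisor is invariant, so $Dx_0=\alb(DU)=\alb(V)\in L$. Thus consecutive coefficients of $x_0$ along an orbit differ by integers. The coefficient of each $\Gamma_{i,0}$ is $0$, so $x_0\in L$. Finally, $\btb(x_0)=-d'\,U\cdot V=d'V^2/2$.
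\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A point $P\in\phi_A(k^s)$ is the class of $\alb(U)$ for some $U\in L_\Q$, which is unique modulo $L+\Q F$. So $P$ is rational if and only if
\begin{equation}\label{rat}
DU+\frac a{d'}\,F\in L\qquad\text{for some }a\in\Q .
\end{equation}
The orbit sums of this divisor are $a\,r_id_i/d'$, so $a$ must be an integer. Since $L\cap\Q F=\frac1d\Z F$, the admissible $a$ form one residue class modulo $d'/d$, which depends only on $P$. We obtain a homomorphism
$$\tau:\phi_A(k)\to d\Z/d'\Z,\qquad P\mapsto da .$$

For $a\in\Z$, the fibre of $\tau$ over $da$ consists of the classes of the solutions $x\in L$ of
\begin{equation}\label{sys}
Dx=a\,\alb(V),\qquad\btb(x)=0 .
\end{equation}
Indeed, if (\ref{rat}) holds, the divisor there has the same orbit sums as $aV$. It therefore equals $aV+DW$ with $W\in L$, and $x=\alb(U-W)$ is a solution representing $P$. Conversely, write a solution as $x=\alb(U)$. Then $DU+tF=aV$ for some $t\in\Q$, and taking orbit sums gives $t=a/d'$, so (\ref{rat}) holds.

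\smallskip
\emph{The kernel of $\tau$.} For $a=0$, the solutions of (\ref{sys}) form $\Ker\beta$. If $W\in L$ and $\alb(W)$ is invariant, then $DW$ is a multiple of $F$ with zero orbit sums, so $W$ is invariant. Hence $\Ker\beta\cap\Img\alb=\Img\alpha$, and $\Ker\tau=\Ker\beta/\Img\alpha$.

\smallskip
\emph{The image of $\tau$.} By Lemma \ref{key}, the first equation of (\ref{sys}) says that $x\in ax_0+\Z^I$. So (\ref{sys}) is solvable if and only if $a\,d'V^2/2\in\Img\beta=d''\Z$, that is, if and only if $a\cdot(d'V^2/d'')$ is even. Hence $\Img\tau=qd\Z/d'\Z$, with $q$ as in (i).

\smallskip
It remains to deduce (ii). The ratio $d''/d'$ divides the least common multiple of the $e_i$. By (b), it is odd when $k$ is perfect or of characteristic $\neq2$. Whenever it is odd, $d'V^2/d''$ has the parity of $V^2$. Since $\omega\cdot\Gamma_{i,j}$ is independent of $j$, fact (c) gives
$$V^2\equiv\omega\cdot V=\omega\cdot F/d'=(2g-2)/d'\pmod2 .$$
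So $V^2$ is even if and only if $d'$ divides $g-1$.
\end{proof}

\begin{rem}
The divisor $V$, the appearance of $d'V^2/2$ (up to sign) and the final use of adjunction are due to Bosch and Liu, and $\tau$ is an elementary form of their connecting homomorphism. Representing components by rational vertical divisors is also a known device; compare \cite{BLo}. The contribution of the present proof is the identity (\ref{iso}), which replaces their summation, together with the description (\ref{rat}), (\ref{sys}), which replaces their cohomology computations.
\end{rem}

\section{Imperfect residue fields of characteristic 2}\label{s2}

Nothing in this section is needed for the proof above. The proof of Lemma 1.14 (ii) in \cite{BL} takes $\Img\beta$ to be $d'\Z$, whereas it is $d''\Z$. By Theorem \ref{main} (ii), this does not affect the result when $d''/d'$ is odd. We show that it can do so when $d''/d'$ is even.

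\begin{exmp}
Let $c$ be an indeterminate, let $\sigma$ be an element of the absolute Galois group of $\F_2(c)$ which acts on $\overline\F_2$ by squaring, and let $k$ be its fixed field in $\F_2(c)^s$. Then $G$ is topologically generated by $\sigma$, and $c$ is not a square in $k^s$. Let $\OK$ be a discrete valuation ring with uniformizer $2$ and residue field $k$, and lift $c$ to $\OK$. On $\PP^2\times\PP^1$ over $\OK$, with coordinates $(u:v:w)$ and $(s:t)$, put
$$Q=u^2+uv+v^2,\qquad f=uv+uw+w^2,\qquad h=s^2-ct^2,$$
and define $X$ by
$$Q=2w^2,\qquad hf=2t^2w^2 .$$

Over $k^s$, the conic $Q=0$ consists of two lines $\ell_0,\ell_1$, exchanged by $\sigma$. It meets $f=0$ transversally in the four points $(1:z^2+z:z)$ with $z^4+z+1=0$. We label them $p_j=\sigma^jp_0$, with $p_0\in\ell_0$. The special fibre $Q=hf=0$ is therefore reduced of dimension $1$, with components
$$B_j=\ell_j\times\{h=0\}\quad(j\in\Z/2\Z),\qquad C_j=\{p_j\}\times\PP^1\quad(j\in\Z/4\Z).$$
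In particular, the complete intersection $X$ is flat over $\OK$. The $B_j$ are projective lines over $k^s(\sqrt c)$, of geometric multiplicity $2$. The $C_j$ are smooth, so $X$ has an \'etale quasi-section. Thus $d=1$, $d'=2$ and $d''=4$.

The special fibre is regular outside the five points $B_0\cap B_1$ and $C_j\cap B_{j\bmod 2}$, each of degree $2$ over $k^s$. Near these points we may set $t=w=1$. The ambient space has regular parameters $2,h,u,v$ at the first point and $2,h,Q,f$ at the other four. Modulo the square of the maximal ideal, the equations $Q-2$, $hf-2$ become $-2$, $h-2$ in the first case and $Q-2$, $-2$ in the second. They are independent in both cases, so $X$ is regular.

The generic fibre is the double cover $(s/t)^2=(cf+2w^2)/f$ of the smooth conic $Q=2w^2$. On this conic, $f$ and $cf+2w^2$ have no common zero. Each has four distinct zeros, as one sees modulo $2$. So there are eight branch points, and $X_K$ is smooth and geometrically irreducible of genus $g=3$.

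All hypotheses of Theorem \ref{main} hold, and $d'$ divides $g-1$. From $B_0\cdot B_1=B_0\cdot C_0=B_0\cdot C_2=2$ and (a) we get $B_0^2=-6$ and $C_0^2=-2$. Hence
$$V=B_0+2C_0,\qquad V^2=-6,\qquad d'V^2/d''=-3 .$$
By Theorem \ref{main} (i), $q=2$, and the finite group $\phi_A(k)$ equals $\Ker\beta/\Img\alpha$. The uncorrected rule would give $q=1$, and thus a group of twice this order.

One can confirm this directly from Theorem \ref{ray}. Modulo $\Img\alb$, the relations are $B_0=B_1=2C_j$ for all $j$. So $\phi_A(k^s)$ is the group of vectors of sum zero in $(\Z/2\Z)^4$, on which $\sigma$ acts by cyclic shift. Its only nonzero fixed point $(1,1,1,1)$ is the class of $\sum_jC_j-B_0-B_1$, which lies in $\Ker\beta$.
\end{exmp}

\end{document}
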